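\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint,enumitem}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\T}{\mathcal T}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\renewcommand{\rho}{\varrho}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ad}{ad}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{noitemsep,label=(\roman*)}

\begin{document}

\title{John, uniform and extension domains with smooth boundary\\ for H\"ormander vector fields}
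\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an arbitrary system of smooth H\"ormander vector fields, we find necessary and sufficient conditions for a bounded smooth domain to be John, uniform, NTA, or a $W^{1,p}$-extension domain for a given $1<p<\infty$. The conditions involve a compact family of polynomials built from finitely many derivatives of a defining function. In step three they reduce to pointwise inequalities. It follows that a smooth domain is John as soon as it has the measure density property. We also prove that the upper Ahlfors estimate for the perimeter holds on every smooth boundary.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_m$ be smooth vector fields in $\R^n$, $n\ge 2$, whose commutators of length at most $s$ span $\R^n$ at every point. They induce the Carnot-Carath\'eodory (CC) distance $d$, with balls $B(x,r)$, and the Sobolev spaces $W^{1,p}(\Om)$ of functions with $u,X_1u,\dots,X_mu\in L^p(\Om)$. Throughout the paper $\Om$ is a bounded connected open set with $C^\infty$ boundary, and $F\in C^\infty(\R^n)$ is a defining function:
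\[
\Om=\{F>0\},\qquad \p\Om=\{F=0\},\qquad \nabla F\neq0\ \text{ on }\p\Om .
\]
We determine for which $\Om$ the Sobolev theory of the vector fields holds up to the boundary.

The classical sufficient conditions are metric. John domains (Definition~\ref{def:john}) support the Sobolev-Poincar\'e inequality \cite{Je,FLW,GN96,HK}. Uniform domains (Definition~\ref{def:unif}) are \emph{$W^{1,p}$-extension domains} \cite{GN98}: there is a bounded extension operator from $W^{1,p}(\Om)$ to $W^{1,p}(\R^n)$. Non-tangentially accessible (NTA) domains are the setting for boundary potential theory \cite{CG98}. The trace theorems of \cite{DGN} and the results on harmonic measure of \cite{CGN} assume, in addition, Ahlfors estimates for the perimeter.

Smoothness of $\p\Om$ does not guarantee these conditions, because of the \emph{characteristic points}, where $XF=(X_1F,\dots,X_mF)$ vanishes. Even an analytic domain can fail to be John \cite[Theorem~1.2]{MM05}. After the work of Capogna and Garofalo \cite{CG98}, several classes of good domains were found by Monti and Morbidelli. They proved that noncharacteristic domains are NTA and treated diagonal vector fields \cite{MM05b}. They showed that $C^{1,1}$ domains in Carnot groups of step two are NTA, and gave a sufficient condition for the John property in groups of step three \cite{MM05}. In \cite{MM20}, which is our starting point, they obtained uniformity and Ahlfors regularity for the fields
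\begin{equation}\label{siegel}
X=\p_x+|z|^{2\ell}y\,\p_t,\qquad Y=\p_y-|z|^{2\ell}x\,\p_t,\qquad z=(x,y),\quad \ell\in\mathbb N,
\end{equation}
under a flatness assumption at characteristic points. Ahlfors estimates under various hypotheses are also in \cite{MM02,DGN,CG06}. For the geometry near noncharacteristic boundaries see also \cite{St}. These works give sufficient conditions, and at characteristic points they restrict the vector fields or the boundary. Here we give necessary and sufficient conditions, with no restriction on the vector fields.

Let $V_1\oplus\dots\oplus V_s$ be the free nilpotent Lie algebra of step $s$ with $m$ generators. We identify it with its group $\G$ by the exponential map. The group has dilations $\delta_r$ and a CC distance $d_\G$, with balls $B_\G(\xi,t)$ and $B_\G(t)=B_\G(0,t)$. Let $\xi\mapsto X_\xi$ be the linear map that sends each bracket of length at most $s$ of the generators to the same bracket of the $X_j$. Set
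\begin{equation}\label{psi}
\Psi_{x,r}(\xi)=\exp(X_{\delta_r\xi})(x),\qquad
T^j_x(\xi)=\frac1{j!}\frac{d^j}{dr^j}\Big|_{r=0}F(\Psi_{x,r}(\xi)),\qquad 1\le j\le s .
\end{equation}
Thus $T_x^j$ is the part of weighted degree $j$ of $\sum_kX_\xi^kF(x)/k!$. It is a polynomial on $\G$, whose coefficients are universal linear combinations of the derivatives $X_{i_1}\cdots X_{i_j}F(x)$. For a polynomial $P$ with $\delta_r$-homogeneous components $P^j$, let $\|P\|=\sum_j\sup_{B_\G(1)}|P^j|$. For $x$ near $\p\Om$ we put
\[
\La(x,r)=\sum_{j=1}^sr^j\|T_x^j\|,\qquad T_{x,r}=\frac1{\La(x,r)}\sum_{j=1}^s r^jT_x^j .
\]

\begin{definition}
A \emph{tangent polynomial} of $\Om$ is a limit $P=\lim T_{x_k,r_k}$ with $x_k\in\p\Om$ and $r_k\to0$. We denote by $\T$ the set of all tangent polynomials.
\end{definition}

The set $\T$ is compact. Its elements satisfy $P(0)=0$ and $\|P\|=1$. We say that $\Om$ has the \emph{measure density property} if, for some $c>0$,
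\begin{equation}\label{dens}
|\Om\cap B(x,r)|\ge c|B(x,r)|\qquad\text{for all $x\in\overline\Om$ and all small $r$.}
\end{equation}
We fix a number $Q\geq n$ such that $|B(x,\lambda r)|\le C\lambda^Q|B(x,r)|$ for $x$ near $\overline\Om$, $\lambda\ge1$ and $\lambda r$ small.

\begin{theorem}\label{thm:john}
The following are equivalent:
\begin{enumerate}
\item $\Om$ is a John domain;
\item $\Om$ has the measure density property;
\item $\{P>0\}$ is nonempty for every $P\in\T$;
\item for some $1\le p<q<\infty$ and $C>0$ we have
$\|u\|_{L^q(\Om)}\le Cr|B(x,r)|^{\frac1q-\frac1p}\|u\|_{W^{1,p}(\Om)}$
whenever $x\in\Om$, $r$ is small and $u$ vanishes outside $B(x,r)$.
\end{enumerate}
\end{theorem}

If $|B(x,r)|\simeq r^Q$, as in Carnot groups, then (iv) follows from the embedding $W^{1,p}(\Om)\subset L^{pQ/(Q-p)}(\Om)$, $1\le p<Q$. So the embedding, which is known for John domains, holds on no other smooth domain. For general Euclidean domains such a converse requires a separation hypothesis \cite{BK}.

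We say that $\Om$ has \emph{bounded turning} if any $y,z\in\Om$ are joined in $\Om$ by a curve of diameter at most $Cd(y,z)$.

\begin{theorem}\label{thm:unif}
The following are equivalent:
\begin{enumerate}
\item $\Om$ is a uniform domain;
\item $\Om$ has the measure density property and bounded turning;
\item $\{P>0\}$ is nonempty and connected for every $P\in\T$;
\item $\Om$ is a $W^{1,p}$-extension domain for some finite $p\ge Q$.
\end{enumerate}
Moreover, $\Om$ is NTA if and only if (iii) holds and $\{P<0\}$ is nonempty for every $P\in\T$.
\end{theorem}

For small $p$ there are smooth extension domains that are not uniform, see Example~\ref{ex:martinet}. To describe all of them, let
\[
D_P(\xi)=\inf\big\{t>0: B_\G(\xi,t)\text{ meets two distinct components of }\{P>0\}\big\},
\]
with $D_P\equiv\infty$ if $\{P>0\}$ has at most one component.

\begin{theorem}\label{thm:ext}
Let $1<p<\infty$. Then $\Om$ is a $W^{1,p}$-extension domain if and only if it is a John domain and
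\begin{equation}\label{aik}
\sup_{P\in\T}\int_{B_\G(1)}D_P(\xi)^{-p}\,d\xi<\infty .
\end{equation}
The exponents $p>1$ for which this happens form an open interval $\left]1,p_0\right[$, possibly empty. We have $p_0=\infty$ if $\Om$ is uniform, and $p_0\le Q$ otherwise.
\end{theorem}

The perimeter measure of $\Om$ is the restriction $\mu$ of $|XF|\,|\nabla F|^{-1}\mathcal H^{n-1}$ to $\p\Om$.

\begin{theorem}\label{thm:ahl}
There is $C>0$ such that $\mu(B(x,r))\le C|B(x,r)|/r$ for all $x\in\p\Om$ and all small $r$. If every $P\in\T$ changes sign, in particular if $\Om$ is NTA, then also $\mu(B(x,r))\ge C^{-1}|B(x,r)|/r$.
\end{theorem}

The new part here is the upper bound. It shows that the upper Ahlfors hypothesis of \cite{DGN} and of \cite[Definition~1.1]{CGN} always holds for smooth domains.

In step three all the conditions become pointwise. Let $H$ be the matrix with entries $\frac12(X_iX_j+X_jX_i)F$, and let $E=|XF|^{1/2}+\sum_{i<j}|[X_i,X_j]F|$. Denote by $\lambda_k^+(A)$ the positive part of the $k$-th largest eigenvalue of a symmetric matrix $A$, with $\lambda_k^+=0$ for $k>m$.

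\begin{theorem}\label{thm:three}
Let $s=3$. Each property below holds if and only if $|H|\le C\,(E+\Phi(H))$ on $\p\Om$ for some $C>0$, with the corresponding function $\Phi$:
\[
\begin{array}{ll}
\text{John:}&\Phi(A)=\lambda_1^+(A);\\
\text{uniform:}&\Phi(A)=\lambda_2^+(A);\\
\text{NTA:}&\Phi(A)=\min\{\lambda_2^+(A),\lambda_1^+(-A)\};\\
\text{$W^{1,p}$-extension, $1<p<\infty$:}&\Phi(A)=\lambda_2^+(A)+\min\{\lambda_1^+(A),\lambda_{\lfloor p\rfloor}^+(-A)\}.
\end{array}
\]
\end{theorem}

The sufficient condition for the John property in \cite{MM05} is of the form $|H|\le CE$. For two vector fields, this inequality turns out to be exactly the NTA property.

The use of $\G$ comes from Rothschild and Stein \cite{RS}, and the idea of testing uniformity on blow-ups from V\"ais\"al\"a \cite{Va}. What is special about smooth domains is the following fact, proved in Lemma~\ref{lem:level}. A Euclidean displacement of size $\La(x,r)$ changes the value of $F$ by about $\La(x,r)$, but changes $T_{x,r}$ only by $O(r)$. Hence \emph{every} level set of a tangent polynomial is a blow-up of $\p\Om$. A local maximum of $P$ then produces a cusp of $\Om$, and a narrow passage in $\Om$ is closed at a nearby point.

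Sections~\ref{sec:box} and~\ref{sec:geo} contain the tools. Theorems~\ref{thm:ahl}, \ref{thm:john}, \ref{thm:unif} and~\ref{thm:ext} are proved in Sections~\ref{sec:ahl}, \ref{sec:cone}, \ref{sec:unif} and~\ref{sec:ext}, respectively. In Section~\ref{sec:ex} we prove Theorem~\ref{thm:three} and give examples.

\section{Ball-box estimates and lifting of curves}\label{sec:box}

All points lie in a fixed bounded neighborhood of $\overline\Om$, and all radii are at most a small $r_0$. The words ``$r$ small'' allow a dependence on the parameters already fixed. A curve is \emph{subunit} if $\dot\gamma=\sum h_jX_j(\gamma)$ with $|h|\le1$. Nearby points are joined by a subunit geodesic. From \cite{NSW} we use the doubling property and the estimates
\begin{gather}
C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/s},\label{eucl}\\
B(x,r)\subset\Psi_{x,r}(B_\G(C_0)),\qquad \Psi_{x,r}(B_\G(1))\subset B(x,C_0r),\label{box}\\
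\fint_{B(x,r)}h\le C\int_{B_\G(C_0)}h\circ\Psi_{x,r},\qquad
\int_{B_\G(1)}h\circ\Psi_{x,r}\le C\fint_{B(x,C_0r)}h ,\label{meas}
\end{gather}
where $C_0\ge1$ and $h\ge0$ is any Borel function. Indeed, by \cite[Theorem~7]{NSW} one can choose $n$ coordinates of $\xi$ with the following property. On a small box, and for each fixed value of the other coordinates, $\Psi_{x,r}$ is injective, has Jacobian comparable to $|B(x,r)|$, and has image between two balls centered at $x$ with radii comparable to $r$. Fubini's theorem and a rescaling of $r$ give \eqref{meas}.

We also use the Poincar\'e inequality \cite{Je,HK}. For each $p\ge1$ there is $q>p$ such that, on balls $B=B(x,r)$,
\begin{equation}\label{poinc}
\Big(\fint_B|u-u_B|^q\Big)^{1/q}\le Cr\Big(\fint_B|Xu|^p\Big)^{1/p}.
\end{equation}
A $d$-Lipschitz function has $|Xu|$ bounded by its Lipschitz constant \cite{GN98}. We write $\mathcal M$ for the maximal operator over balls of radius at most $r_0$.

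The next lemma is a form of the approximation in \cite{RS}. The errors are Euclidean.

\begin{lemma}\label{lem:lift}
Let $R\ge1$, let $r$ be small, and let $\eta:[0,1]\to V_1\oplus\dots\oplus V_s$ be measurable with $|\eta|\le R$. Let $g$ and $\gamma$ be curves in $\G$ and $\R^n$ with
\[
g^{-1}\dot g=\eta,\qquad \dot\gamma=X_{\delta_r\eta}(\gamma),\qquad g(0)\in B_\G(R),\qquad |\gamma(0)-\Psi_{x,r}(g(0))|\le Rr^{s+1}.
\]
Then $|\gamma(t)-\Psi_{x,r}(g(t))|\le C_Rr^{s+1}$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $V=X_{\delta_r\xi}$ and $W=X_{\delta_r\zeta}$, with $\xi,\zeta$ bounded. The derivative of $\Psi_{x,r}$ at $\xi$ in the direction $\zeta$ is the value at $\Psi_{x,r}(\xi)$ of
\[
\int_0^1(e^{tV})_*W\,dt=\sum_{k=0}^{s-1}\frac{(-\ad V)^k}{(k+1)!}W+O(r^{s+1}).
\]
Brackets of total weight greater than $s$ contribute $O(r^{s+1})$. The same sum, with $\xi,\zeta$ in place of $V,W$, is the left trivialized differential of the exponential map of $\G$. Hence
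$\frac d{dt}\Psi_{x,r}(g(t))=X_{\delta_r\eta(t)}(\Psi_{x,r}(g(t)))+O(r^{s+1})$, and Gronwall's inequality concludes.
\end{proof}

We call $g$ and $\gamma$ \emph{companions}. If $\eta$ takes values in $V_1$, then both curves are horizontal, with lengths $\int|\eta|$ and $r\int|\eta|$. In particular, by \eqref{eucl},
\begin{equation}\label{lip}
d(\Psi_{x,r}(\xi),\Psi_{x,r}(\eta))\le r\,d_\G(\xi,\eta)+C_Rr^{1+1/s},\qquad \xi,\eta\in B_\G(R).
\end{equation}

\begin{lemma}\label{lem:fibre}
Let $\xi,\eta\in B_\G(R)$ satisfy $|\Psi_{x,r}(\xi)-\Psi_{x,r}(\eta)|\le Rr^{s+1}$, and let $\zeta=\eta^{-1}\cdot\xi$. If $r$ is small, then $|\Psi_{x,r}(\eta\cdot t\zeta)-\Psi_{x,r}(\eta)|\le C_Rr^{s+1}$ for all $t\in[0,1]$.
\end{lemma}

\begin{proof}
Let $z=\Psi_{x,r}(\eta)$ and $V=X_{\delta_r\zeta}$. By Lemma~\ref{lem:lift}, $\Psi_{x,r}(\eta\cdot t\zeta)=e^{tV}z+O(r^{s+1})$. Since $V$ has Lipschitz constant $O(r)$, we have $|e^{tV}z-z-tV(z)|\le Cr|V(z)|$. Taking $t=1$ gives $V(z)=O(r^{s+1})$, and the claim follows for all $t$.
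\end{proof}

\section{Geometry of smooth boundaries}\label{sec:geo}

In this section points are close to $\p\Om$, so that $|\nabla F|\ge c>0$. The linear part of $\sum_jT_x^j$ is $\xi\mapsto X_\xi F(x)$. By H\"ormander's condition and by the definition of $\La$,
\begin{equation}\label{Lam}
cr^s\le\La(x,r)\le Cr,\qquad \theta^s\La(x,r)\le\La(x,\theta r)\le\theta\La(x,r)\quad\text{for }0<\theta\le1 .
\end{equation}
Taylor's formula in $r$ has remainder $O(r^{s+1})$, which is $O(r\La(x,r))$. Therefore
\begin{equation}\label{taylor}
F(\Psi_{x,r}(\xi))=F(x)+\La(x,r)\big(T_{x,r}(\xi)+O(r)\big),
\end{equation}
uniformly for bounded $\xi$. For the same reason, Euclidean errors of size $O(r^{s+1})$ in the argument of $F$ do not affect \eqref{taylor}. Formula \eqref{taylor} also shows that $\T$ does not depend on the defining function.

Let $\omega(x,r)=\sup_{B(x,r)}|F-F(x)|$. From \eqref{box}, \eqref{Lam} and \eqref{taylor} we get, for $r$ small,
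\begin{equation}\label{osc}
\omega(x,r)\simeq\La(x,r),\qquad\text{and hence}\qquad \La(y,r)\simeq_M\La(x,r)\quad\text{if }d(x,y)\le Mr .
\end{equation}
In particular $\omega(y,\theta r)\le C_M\theta\La(x,r)$ for such $y$. Thus
\begin{equation}\label{deep}
d(x,y)\le Mr,\quad F(y)\ge a\La(x,r)\quad\Longrightarrow\quad B(y,cr)\subset\Om,\qquad c=c(a,M)>0 .
\end{equation}

\begin{lemma}[Change of level]\label{lem:level}
Let $M\ge1$, $|a|\le M$, $r$ small and $|F(x)|\le M\La(x,r)$. Then there is a point $x'$ such that $F(x')=a\La(x,r)$ and
\[
\Big|\frac{\La(x',r)}{\La(x,r)}-1\Big|+\|T_{x',r}-T_{x,r}\|\le CMr .
\]
\end{lemma}

\begin{proof}
Following the Euclidean gradient of $F$, we reach the required level at a point $x'$ with $|x'-x|\le CM\La(x,r)$. The coefficients of $T_x^j$ are Lipschitz in $x$, and $j\ge1$. Hence $\sum_jr^j\|T^j_{x'}-T^j_x\|\le Cr|x'-x|\le CMr\La(x,r)$.
\end{proof}

\begin{lemma}\label{lem:stable}
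Let $P\in\T$, $\xi\in\G$ and $t>0$. Then $P_{\xi,t}(\eta)=P(\xi\cdot\delta_t\eta)-P(\xi)$ is a positive multiple of an element of $\T$.
\end{lemma}

\begin{proof}
Let $P=\lim T_{x_k,r_k}$ and $y_k=\Psi_{x_k,r_k}(\xi)$. By Lemma~\ref{lem:lift},
$\Psi_{y_k,tr_k}(\eta)=\Psi_{x_k,r_k}(\xi\cdot\delta_t\eta)+O(r_k^{s+1})$. Then \eqref{taylor} and \eqref{osc} give
\[
\frac{\La(y_k,tr_k)}{\La(x_k,r_k)}\,T_{y_k,tr_k}\longrightarrow P_{\xi,t}\ne0,\qquad |F(y_k)|\le C\La(y_k,tr_k).
\]
By Lemma~\ref{lem:level} with $a=0$, we may replace $y_k$ with points of $\p\Om$.
\end{proof}

\begin{proposition}\label{prop:cork}
The following are equivalent, where in (b)--(d) we ask for one constant $c>0$ that works for all $x\in\p\Om$ and all small $r$:
\begin{enumerate}[label=(\alph*)]
\item $\{P>0\}\neq\emptyset$ for every $P\in\T$;
\item $\sup_{B_\G(1)}T_{x,r}\ge c$;
\item $\Om\cap B(x,r)$ contains a ball of radius $cr$;
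\item $|\Om\cap B(x,r)|\ge c|B(x,r)|$.
\end{enumerate}
The same holds with $-P$, $-T_{x,r}$ and $\R^n\setminus\overline\Om$ in place of $P$, $T_{x,r}$ and $\Om$.
\end{proposition}

\begin{proof}
If (b) fails, some $P\in\T$ is nonpositive on $B_\G(1)$. Let $P^j$ be its lowest nonzero homogeneous component. Then $P^j=\lim_{t\to0}t^{-j}P\circ\delta_t$ is nonpositive on $\G$. By Lemma~\ref{lem:stable} and compactness, $P^j/\|P^j\|\in\T$, so (a) fails.

Next, (b) implies (c) by \eqref{box}, \eqref{taylor} and \eqref{deep}, and (c) implies (d) by doubling. Finally, let $P=\lim T_{x_k,r_k}$ be nonpositive. Then $P<0$ almost everywhere, and by \eqref{meas} and \eqref{taylor}
\[
\frac{|\Om\cap B(x_k,r_k)|}{|B(x_k,r_k)|}\le C\big|\{\xi\in B_\G(C_0):F(\Psi_{x_k,r_k}(\xi))>0\}\big|\longrightarrow0 .
\]
So (d) fails. The same argument applies to $-F$.
\end{proof}

\section{Ahlfors property for smooth boundaries}\label{sec:ahl}

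\begin{proof}[Proof of Theorem \ref{thm:ahl}]
Let $x\in\p\Om$, $B=B(x,r)$ and $\Sigma=\p\Om\cap B$.

\step{Upper bound.} It suffices to estimate $\int_\Sigma|X_jF|\,d\mathcal H^{n-1}$ for a fixed $j$. We split $\Sigma$ into $\Sigma'=\Sigma\cap\{|X_jF|\le r^{s-1}\}$ and $\Sigma''=\Sigma\setminus\Sigma'$.

The Euclidean normal segments of length $r^s$ issuing from $\Sigma$ are disjoint. By \eqref{eucl} they lie in $B(x,Cr)$. Hence $r^s\mathcal H^{n-1}(\Sigma)\le C|B|$, and the integral over $\Sigma'$ is at most $C|B|/r$.

For $\Sigma''$, consider the map $\Theta(y,t)=e^{tX_j}y$ from $\Sigma''\times\left]0,r\right[$ to $B(x,2r)$. Its Jacobian is comparable to $|X_jF(y)|$. We claim that each point $w$ has at most $2s$ preimages. Let $f(t)=F(e^{-tX_j}w)$. A preimage determines, and is determined by, a time $t\in\left]0,r\right[$, at which $f(t)=0$ and $|f'(t)|>r^{s-1}$. By Taylor's formula, $|f'-\pi|\le Cr^s<r^{s-1}/2$ on $[0,r]$, where $\pi$ is a polynomial of degree less than $s$. So all these times belong to the set $\{|\pi|>r^{s-1}/2\}$, which consists of at most $2s$ intervals. On each interval $f'\ne0$, so $f$ vanishes there at most once. This proves the claim, and the area formula gives
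\[
r\int_{\Sigma''}|X_jF|\,d\mathcal H^{n-1}\le C|B(x,2r)|\le C|B| .
\]

\step{Lower bound.} This is the usual consequence of the relative isoperimetric inequality, cf.~\cite{CGN}. We apply \eqref{poinc} with $p=1$, on $B(x,r/2)$, to the smooth approximations $\phi(F/\e)$ of $\chi_\Om$, where $\phi$ increases from $0$ to $1$ and $\phi'$ has compact support. Letting $\e\to0$ and using the coarea formula, we get
\[
\min\{|B(x,r/2)\cap\Om|,\,|B(x,r/2)\setminus\Om|\}\le Cr\mu(B).
\]
If every $P\in\T$ changes sign, the left-hand side is at least $c|B|$ by Proposition~\ref{prop:cork}.
\end{proof}

\section{Cone property for smooth domains}\label{sec:cone}

We use the definitions by diameters, as in \cite{MM20}.

\begin{definition}\label{def:john}
We call $\Om$ a \emph{John domain} if there are $\lambda>0$ and $y_*\in\Om$ with the following property. Every $y\in\Om$ is joined to $y_*$ by a curve $\gamma:[0,1]\to\Om$ such that $B(\gamma(t),\lambda\diam\gamma|_{[0,t]})\subset\Om$ for all $t$.
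\end{definition}

For $y\in\Om$, let $d_\p(y)$ be the CC distance from $y$ to $\p\Om$. We define the \emph{depth} of $y$ by
\[
\rho(y)=\sup\{r\le r_0:\ \omega(y,r)\le F(y)/2\}.
\]
Clearly $\rho\le d_\p$. Since $\omega(y,r)\le Cr$, the depth is bounded below on compact subsets of $\Om$. When $F(y)$ is small, \eqref{Lam} and \eqref{osc} give
\begin{equation}\label{depth}
\rho(y)\le CF(y)^{1/s},\qquad F(y)\simeq\La(y,\rho(y)).
\end{equation}

\begin{proposition}\label{prop:curve}
Assume that $\{P>0\}\neq\emptyset$ for every $P\in\T$. Then there are $C_1\ge1$ and $r_1>0$ such that every $y\in\Om$ is the starting point of a subunit curve $\gamma_y:\left[0,\infty\right[\to\Om$ with
\[
\rho(\gamma_y(t))\ge\min\{t/C_1,r_1\}\qquad\text{for all }t\ge0.
\]
\end{proposition}

\begin{proof}
We fix a small $\tau>0$ and then choose $r_1$ so that $\rho\ge r_1$ on $\{F\ge\tau\}$. On this set we take constant curves. The constants in Steps 1 and 2 do not depend on $\tau$.

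\step{Step 1.} We claim that there is $\kappa>0$ such that, if $0<F(y)<\tau$, then $F(y')\ge(1+\kappa)F(y)$ for some $y'\in B(y,\rho(y))$.

Let $r=\rho(y)/C_0$, so that $F(y)\simeq\La(y,r)$ by \eqref{depth}. By Lemma~\ref{lem:level} there is $x\in\p\Om$ with $\|T_{x,r}-T_{y,r}\|\le Cr$. By Proposition~\ref{prop:cork}(b) there is $\xi\in B_\G(1)$ with $T_{y,r}(\xi)\ge c-Cr$. Since $r\le C\tau^{1/s}$, the point $y'=\Psi_{y,r}(\xi)$ satisfies the claim, by \eqref{box} and \eqref{taylor}.

\step{Step 2.} Let $y_0=y$ and $y_{j+1}=y_j'$, until we reach a point $y_J$ with $F(y_J)\ge\tau$. For $j<J$, let $\rho_j=\rho(y_j)$ and $L_j=\rho_0+\dots+\rho_j$. We claim that
\begin{equation}\label{key}
L_j\le C\rho_j .
\end{equation}
The values $F(y_j)$ grow geometrically, so $L_j\le C\tau^{1/s}$ is small by \eqref{depth}. For $i\le j$ we have $d(y_i,y_j)\le L_j$, hence $\La(y_i,L_j)\simeq\La(y_j,L_j)$. Using both sides of the second estimate in \eqref{Lam}, we obtain
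\[
\begin{split}
\Big(\frac{\rho_i}{L_j}\Big)^s\La(y_j,L_j)&\le C\La(y_i,\rho_i)\le CF(y_i)\le C(1+\kappa)^{i-j}F(y_j)\\
&\le C(1+\kappa)^{i-j}\La(y_j,\rho_j)\le C(1+\kappa)^{i-j}\,\frac{\rho_j}{L_j}\,\La(y_j,L_j).
\end{split}
\]
We divide by $\La(y_j,L_j)$, take $s$-th roots and sum over $i\le j$. The result is $1\le C(\rho_j/L_j)^{1/s}$, which is \eqref{key}.

\step{Step 3.} Let $\gamma_y$ join consecutive points $y_j$ by unit speed geodesics and then remain at $y_J$. Let $w=\gamma_y(t)$ lie between $y_j$ and $y_{j+1}$. Then $F(w)\ge F(y_j)/2$, while $\omega(w,\theta\rho_j)\le C\theta F(y_j)$ for $\theta\le1$. Hence $\rho(w)\ge c\rho_j$. Since $t\le L_j\le C\rho_j$, the proof is complete.
\end{proof}

For $r\le r_1$ we write $y^r=\gamma_y(C_1r)$. Thus $d(y,y^r)\le C_1r$, $\rho(y^r)\ge r$ and $B(y^r,r)\subset\Om$.

Two points of $\Om$ are \emph{$(r,\e)$-linked} if they are joined by a subunit curve of length at most $r/\e$ on which $d_\p\ge\e r$. Let $u\in W^{1,1}(\Om)$ and $g=(|u|+|Xu|)\chi_\Om$. Suppose that $y,z$ are $(r,\e)$-linked and that the balls $B(y,r')$, $B(z,r'')$ lie in $\Om$, with $r',r''\in[\e r,r]$. Applying \eqref{poinc} along a chain of boundedly many balls, we get
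\begin{equation}\label{chain}
|u_{B(y,r')}-u_{B(z,r'')}|\le C_\e\, r\fint_{B(y,2r/\e)}g .
\end{equation}
Write $u(y,r)=u_{B(y^r,r)}$. The curve $\gamma_y$ links $y^r$ to $y^{r/2}$. So, at Lebesgue points of $u$,
\begin{equation}\label{repr}
|u(y)-u(y,r)|\le C\sum_{j\ge0}2^{-j}r\fint_{B(y,C2^{-j}r)}g\le Cr\mathcal Mg(y).
\end{equation}

The next lemma follows the idea of \cite{HKT}.

\begin{lemma}\label{lem:dens}
Suppose that Theorem~\ref{thm:john}(iv) holds, or that $\Om$ is a $W^{1,p}$-extension domain for some $1\le p<\infty$. Then \eqref{dens} holds.
\end{lemma}

\begin{proof}
Let $x\in\Om$ and $B=B(x,r)$, and choose $x'\in\Om$ with $d(x,x')=r/2$. In the first case let $w=x$. In the second case let $w\in\{x,x'\}$ minimize $|\Om\cap B(w,r/4)|$. Put $V(t)=|\Om\cap B(w,tr)|/|B|$.

For $\frac18\le t<t'\le\frac14$, let $0\le u\le1$ be a cutoff function equal to $1$ on $B(w,tr)$ and to $0$ outside $B(w,t'r)$, with $|Xu|\le C/((t'-t)r)$. In the second case $u$ vanishes on the other ball of radius $r/4$. Hence $\|u-c\|_{L^q(\Om\cap B)}\ge\frac12(V(t)|B|)^{1/q}$ for every constant $c$. We apply (iv) to $u$ in the first case, and \eqref{poinc} to the extension of $u$ in the second. In both cases
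\[
V(t)^{1/q}\le C(t'-t)^{-1}V(t')^{1/p},\qquad q>p .
\]
With $t_j=(1+2^{-j})/8$ this gives $V(t_{j+1})\le C2^{jq}V(t_j)^{q/p}$. If $V(1/4)$ were below a fixed threshold, then $V(t_j)$ would tend to $0$. This is impossible, because $V(1/8)>0$. So \eqref{dens} holds for $x\in\Om$, and by doubling also for $x\in\overline\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:john}]
The implication (i)$\Rightarrow$(ii) is immediate from doubling. Proposition~\ref{prop:cork} gives (ii)$\Rightarrow$(iii), and Lemma~\ref{lem:dens} gives (iv)$\Rightarrow$(ii).

Assume (iii). To obtain (i), we follow $\gamma_y$ up to the point $y^{r_1}$, which lies in a fixed compact subset of $\Om$. From there we reach a fixed point $y_*$ inside a larger fixed compact subset of $\Om$.

To obtain (iv), let $u$ vanish outside $B=B(x,r)$ and let $y\in B\cap\Om$. The ball $B(y^{20r},20r)$ contains a ball of radius $r$ disjoint from $B$. So $|u(y,20r)|\le Cr\fint_{B(y,Cr)}g$ by \eqref{poinc}, and $|u(y)|$ is bounded by a series as in \eqref{repr}. Its $j$-th averaging operator is bounded from $L^p$ to $L^p(B)$. It maps $L^p$ to $L^\infty(B)$ with norm at most $C(2^{jQ}/|B|)^{1/p}$. Hence its norm from $L^p$ to $L^q(B)$ is at most $C(2^{jQ}/|B|)^{1/p-1/q}$. Summing over $j$ gives (iv) whenever $0<\frac1p-\frac1q<\frac1Q$.
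\end{proof}

\section{Uniform property of smooth domains}\label{sec:unif}

\begin{definition}\label{def:unif}
We call $\Om$ \emph{uniform} if there is $\lambda>0$ such that any $y,z\in\Om$ are joined by a curve $\gamma:[0,1]\to\Om$ with $\lambda\diam\gamma\le d(y,z)$ and
\[
B\big(\gamma(t),\lambda\min\{\diam\gamma|_{[0,t]},\diam\gamma|_{[t,1]}\}\big)\subset\Om\qquad\text{for all }t.
\]
We call it \emph{NTA} if, in addition, $\R^n\setminus\overline\Om$ satisfies the corkscrew condition (c) of Proposition~\ref{prop:cork}.
\end{definition}

The next two lemmas compare the connectivity of $\Om$ with that of $\{P>0\}$, in the two directions.

\begin{lemma}\label{lem:link}
Let $0<\theta\le1$ and $N,R\ge1$. There is $\e\in\left]0,\frac12\right]$ such that, for all $x\in\p\Om$ and all small $r$, some $P\in\T$ has the following property. If $\xi\in B_\G(R)$ and $B(\Psi_{x,r}(\xi),N\theta r)$ contains two points of $\Om$ of depth at least $\theta r$ that are not $(r,\e)$-linked, then $D_P(\xi)\le N\theta$.
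\end{lemma}

\begin{proof}
Suppose not. Then there are $x_k\in\p\Om$ and $r_k\to0$ for which no element of $\T$ has the property with $\e=1/k$. Along a subsequence, $T_{x_k,r_k}\to P\in\T$. We show that $P$ has the property for large $k$. Write $\Psi_k=\Psi_{x_k,r_k}$ and $\La_k=\La(x_k,r_k)$.

Let $\xi\in B_\G(R)$ and let $y,z\in B(\Psi_k(\xi),N\theta r_k)$ have depth at least $\theta r_k$. By \eqref{osc}, $F(y),F(z)\ge2a\La_k$ for some $a=a(\theta,N,R)>0$. Consider the geodesics from $\Psi_k(\xi)$ to $y$ and to $z$. Their companions starting from $\xi$ end at points $\xi',\xi''\in B_\G(\xi,N\theta)$ with
\[
\Psi_k(\xi')=y+O(r_k^{s+1}),\qquad \Psi_k(\xi'')=z+O(r_k^{s+1}).
\]
By \eqref{taylor}, for large $k$ both points lie in the compact set $K=\{P\ge a\}\cap\overline{B_\G(R+N)}$.

Suppose that $D_P(\xi)>N\theta$. Then $\xi'$ and $\xi''$ are in the same component of $\{P>0\}$. Covering $K$ by finitely many balls with closure in $\{P>0\}$, we find $L,a'>0$, depending only on $P$ and $K$, such that $\xi'$ and $\xi''$ are joined by a horizontal curve of length at most $L$ on which $P\ge a'$. Its companion starting from $y$ has length at most $Lr_k$, and $F\ge a'\La_k/2$ along it. By \eqref{deep}, $d_\p\ge cr_k$ along it. By \eqref{eucl}, it ends at CC distance $O(r_k^{1+1/s})$ from $z$. Adding a geodesic, we see that $y$ and $z$ are $(r_k,\e_0)$-linked, with $\e_0>0$ independent of $k,\xi,y,z$. For large $k$ they are thus $(r_k,1/k)$-linked, as required.
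\end{proof}

\begin{lemma}\label{lem:sep}
Let $P\in\T$ and $a>0$. There are points $x_k$ and radii $r_k\to0$ such that, with $\Psi_k=\Psi_{x_k,r_k}$ and $\La_k=\La(x_k,r_k)$,
\begin{equation}\label{shift}
\La_k^{-1}F\circ\Psi_k\longrightarrow P-a\qquad\text{locally uniformly on }\G .
\end{equation}
Moreover, given $R,M\ge1$, the following holds for large $k$. If $\xi,\eta\in B_\G(R)\cap\{P\ge2a\}$ and $\Psi_k(\xi),\Psi_k(\eta)$ lie in the same component of $\Om\cap B(x_k,Mr_k)$, then $\xi,\eta$ lie in the same component of $\{P>0\}$.
\end{lemma}

\begin{proof}
We start from a sequence defining $P$ and move its points by Lemma~\ref{lem:level}, with $-a$ in place of $a$. Then \eqref{taylor} gives \eqref{shift}.

Let $\theta>0$. The points $\Psi_k(\xi)$ and $\Psi_k(\eta)$ are joined by a finite sequence of points of $\Om\cap B(x_k,Mr_k)$ with steps shorter than $\theta r_k$. In a shortest such sequence, nonconsecutive points are at distance at least $\theta r_k$. By doubling, the number of points is bounded in terms of $M$ and $\theta$. Joining consecutive points by geodesics, we get a subunit curve of length at most $C(M,\theta)r_k$, along which $F\ge-C_M\theta\La_k$. We fix $\theta$ so that $C_M\theta\le a/2$.

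Let $g$ be the companion of this curve starting from $\xi$. It stays in a fixed bounded set. By Lemma~\ref{lem:lift} and \eqref{shift}, $P(g(t))-a\ge-a/2-o(1)$, so $g$ lies in $\{P>0\}$ for large $k$. Moreover, $\Psi_k(g(1))=\Psi_k(\eta)+O(r_k^{s+1})$. By Lemma~\ref{lem:fibre} and \eqref{shift}, $g(1)$ is joined to $\eta$ by a path on which $P=P(\eta)+o(1)>0$. All the errors are uniform in $\xi$ and $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unif}]
The implication (i)$\Rightarrow$(ii) is clear, and (i)$\Rightarrow$(iv) is the theorem of \cite{GN98}. The latter also follows from Steps 1--4 of Section~\ref{sec:ext}, once (i)$\Rightarrow$(iii) is known.

\step{Proof of (iii)$\Rightarrow$(i).} Let $y,z\in\Om$ and $r=d(y,z)$. If $r$ is not small, we concatenate the John curves from $y$ and $z$, which exist by Theorem~\ref{thm:john}. If $r$ is small and $d_\p(y)\ge2r$, we use a geodesic.

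In the remaining case there is $x\in\p\Om$ with $y^r,z^r\in B(x,(C_1+3)r)$. We apply Lemma~\ref{lem:link} with $\theta=1$, $N=C_1+3$ and $\xi=0$. Since $D_P\equiv\infty$ for every $P\in\T$, the points $y^r$ and $z^r$ are $(r,\e)$-linked. We follow $\gamma_y$ from $y$ to $y^r$, then the linking curve, and then $\gamma_z$ backwards. This curve has diameter at most $Cr$. It satisfies Definition~\ref{def:unif}, by Proposition~\ref{prop:curve} on the two end pieces and because $d_\p\ge\e r$ on the middle piece.

\step{Proof of (ii)$\Rightarrow$(iii) and (iv)$\Rightarrow$(iii).} In both cases $\{P>0\}\ne\emptyset$ for all $P\in\T$, by Lemma~\ref{lem:dens} and Theorem~\ref{thm:john}. Suppose that $\xi,\eta$ lie in different components of some $\{P>0\}$. We apply Lemma~\ref{lem:sep} with $2a=\min\{P(\xi),P(\eta)\}$. By \eqref{lip}, \eqref{shift} and \eqref{deep}, there are $c,M_0>0$ such that the balls
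\[
B_k'=B(\Psi_k(\xi),cr_k),\qquad B_k''=B(\Psi_k(\eta),cr_k)
\]
lie in $\Om\cap B_k$, where $B_k=B(x_k,M_0r_k)$. For every $M>4M_0$ and all large $k$, they lie in different components of $\Om\cap B(x_k,Mr_k)$. This contradicts bounded turning.

To contradict (iv), let $\psi_k$ be equal to $1$ on $B_k$ and to $0$ outside $B(x_k,Mr_k/2)$, and affine in $\log d(x_k,\cdot)$ in between. Let $u_k=\psi_k$ on the component containing $B_k'$, and $u_k=0$ on the rest of $\Om$. Summing over dyadic annuli and using $p\ge Q$, we get, for $M$ large,
\[
\|u_k\|^p_{W^{1,p}(\Om)}\le C\big((\log M)^{1-p}+M^Qr_k^p\big)r_k^{-p}|B_k| .
\]
Any extension $v_k$ of $u_k$ equals $1$ on $B_k'$ and $0$ on $B_k''$. By \eqref{poinc}, $\|Xv_k\|_p^p\ge c'r_k^{-p}|B_k|$, with $c'$ independent of $M$. Letting $k\to\infty$ and then $M\to\infty$, we reach a contradiction.

The statement on NTA domains follows from Proposition~\ref{prop:cork} applied to the exterior.
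\end{proof}

\section{Extension property of smooth domains}\label{sec:ext}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
In Steps 1--4 we assume that $\Om$ is John and that \eqref{aik} holds, and we construct the extension. Step 5 proves the converse.

\step{Step 1.} We claim that there is $q>p$ such that, for every $R$,
\begin{equation}\label{aikq}
\sup_{P\in\T}\int_{B_\G(R)}D_P^{-q}<\infty .
\end{equation}
This kind of self-improvement goes back to \cite{KZ}. We may assume that $D_P$ is finite, in which case it is $1$-Lipschitz. We first show that $\fint_{B_\G(\xi,t)}D_P^{-p}\le Ct^{-p}$ on every ball. If $P$ has no zero in $B_\G(\xi,2t)$, then $D_P\ge t$ on $B_\G(\xi,t)$. If $\xi_0$ is such a zero, we apply \eqref{aik} to a multiple of $P_{\xi_0,3t}=P(\xi_0\cdot\delta_{3t}\,\cdot\,)$, which is allowed by Lemma~\ref{lem:stable}.

Now let $\xi'\in B_\G(\xi,t)$. Either $D_P(\xi')\le4t$, or $D_P\ge D_P(\xi')/2$ on the ball. In both cases $\fint_{B_\G(\xi,t)}D_P^{-p}\le CD_P(\xi')^{-p}$. Thus $D_P^{-p}$ is an $A_1$ weight on $\G$, with constant independent of $P$. The reverse H\"older inequality \cite{Ca} gives \eqref{aikq}.

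\step{Step 2.} Let $N=C_1+2$, and let $\theta\le1/(N+1)$ be a small number to be fixed. Let $\e$ be given by Lemma~\ref{lem:link} for the parameters $\theta$, $N+1$ and $R=4C_0$. Let $\tau_l=\theta^l\tau_0$, $l\ge0$, where $\tau_0$ is small in terms of $\theta$ and $\e$.

We define $A_l$ as the open set of points $y\in\Om$ such that $B(y,N\tau_{l+1})$ contains two points of depth at least $\tau_{l+1}$ that are not $(\tau_l,\e)$-linked. We have $d_\p<2\tau_l$ on $A_l$, since otherwise geodesics through $y$ would link these points. Put
\[
A_{l,0}=\Om,\qquad A_{l,k}=A_l\cap A_{l+1}\cap\dots\cap A_{l+k-1}\quad(k\geq1).
\]
We claim that there is $C_2$, independent of $\theta$, such that
\begin{equation}\label{bad}
|A_{l,k}\cap B(w,\tau_l)|\le(C_2\theta^q)^k|B(w,\tau_l)|\qquad\text{for all }w\in A_{l,k}.
\end{equation}
For $k=0$ there is nothing to prove. Let $k\ge1$, choose $x\in\p\Om$ with $d(x,w)<2\tau_l$, and let $P$ be given by Lemma~\ref{lem:link} for $x$ and $r=\tau_l$. Let $A'$ be the $\tau_{l+1}$-neighborhood of $A_l$. If $\xi\in B_\G(4C_0)$ and $\Psi_{x,\tau_l}(\xi)\in A'$, then $D_P(\xi)\le(N+1)\theta$. By \eqref{meas}, \eqref{aikq} and Chebyshev's inequality,
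\[
|A'\cap B(w,2\tau_l)|\le C\theta^q|B(w,\tau_l)| .
\]
Take a maximal $\tau_{l+1}$-separated set $\{w_i\}$ in $A_{l,k}\cap B(w,\tau_l)$. The balls $B(w_i,\tau_{l+1}/2)$ are disjoint and lie in $A'\cap B(w,2\tau_l)$. So $\sum_i|B(w_i,\tau_{l+1})|\le C_2\theta^q|B(w,\tau_l)|$. The balls $B(w_i,\tau_{l+1})$ cover $A_{l,k}\cap B(w,\tau_l)$, and $A_{l,k}\subset A_{l+1,k-1}$. Hence \eqref{bad} follows by induction on $k$.

We now fix $\theta$ so that $C_2\theta^{q-p}<1$. From here on, constants may depend on $\theta$, $\e$ and $\tau_0$.

\step{Step 3.} Let $u\in W^{1,p}(\Om)$ and $g=(|u|+|Xu|)\chi_\Om$. For a large constant $C_3=C_3(\theta,\e)$, set
\[
g_l(y)=\fint_{B(y,C_3\tau_l)}g,\qquad h_k=\sup_{l\ge0}\chi_{A_{l,k}}\,g_l,\qquad h=|u|+\mathcal Mg+\sum_{k\ge0}\theta^{-k}h_k .
\]
We claim that, for all Lebesgue points $y,z\in\Om$ of $u$,
\begin{equation}\label{haj}
|u(y)-u(z)|\le Cd(y,z)\big(h(y)+h(z)\big).
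\end{equation}
This is trivial if $d(y,z)>\tau_0$. Let then $\tau_{j+1}<d(y,z)\le\tau_j$. By \eqref{repr}, it is enough to estimate $|u(y,\tau_j)-u(z,\tau_j)|$.

Let $i$ be the largest index in $\{1,\dots,j\}$ such that $y^{\tau_i}$ and $z^{\tau_i}$ are $(\tau_{i-1},\e)$-linked, and let $i=0$ if there is none. Then $|u(y,\tau_i)-u(z,\tau_i)|\le C\tau_ig_i(y)$. For $i\ge1$ this follows from \eqref{chain}, and for $i=0$ from $|u|\le g$. Applying \eqref{chain} also along $\gamma_y$ and $\gamma_z$, between consecutive scales, we obtain
\[
|u(y,\tau_j)-u(z,\tau_j)|\le C\sum_{l=i}^j\tau_lg_l(y).
\]
For $i<l\le j$, the points $y^{\tau_l}$ and $z^{\tau_l}$ lie in $B(y,N\tau_l)$, have depth at least $\tau_l$, and are not $(\tau_{l-1},\e)$-linked. So $y\in A_{l-1}$. It follows that $y\in A_{l,j-l}$ for $i\le l\le j$. Therefore $\tau_lg_l(y)\le\tau_j\theta^{-(j-l)}h_{j-l}(y)$ for these $l$, and \eqref{haj} is proved.

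\step{Step 4.} We claim that $\|h\|_{L^p(\Om)}\le C\|g\|_p$. We have $h_0\le\mathcal Mg$. Let $k\ge1$, and for each $l$ take a maximal $\tau_l$-separated set $S_l\subset A_{l,k}$. For $w\in S_l$, let $W_{l,w}=B(w^{\tau_l},\tau_l/2)$. On this ball $\tau_l/2\le d_\p\le(C_1+3)\tau_l$. Together with doubling, this shows that the whole family $\{W_{l,w}\}$ has bounded overlap. Moreover, $\sup_{B(w,\tau_l)}g_l\le C\inf_{W_{l,w}}\mathcal Mg$. By \eqref{bad} and the maximal theorem,
\[
\int_\Om h_k^p\le\sum_l\sum_{w\in S_l}\int_{A_{l,k}\cap B(w,\tau_l)}g_l^p
\le C(C_2\theta^q)^k\sum_{l,w}\int_{W_{l,w}}(\mathcal Mg)^p\le C(C_2\theta^q)^k\|g\|_p^p .
\]
The claim follows, because $C_2\theta^{q-p}<1$.

Thus $W^{1,p}(\Om)$ embeds in the Haj\l asz space $M^{1,p}(\Om,d)$ of functions $u\in L^p$ satisfying \eqref{haj} with some $h\in L^p$. By \cite[Theorem~1.3]{Sh}, a set satisfying \eqref{dens} in a doubling and reverse doubling space has a bounded linear extension operator for $M^{1,p}$. To apply this theorem we make the system Euclidean outside a large ball, which changes nothing near $\overline\Om$. Functions in $M^{1,p}$ have their derivatives $X_ju$ in $L^p$ \cite{FHK}. Multiplying by a cutoff function, we obtain a bounded linear extension operator for $W^{1,p}(\Om)$.

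\step{Step 5.} Conversely, let $\Om$ be a $W^{1,p}$-extension domain. It is John by Lemma~\ref{lem:dens} and Theorem~\ref{thm:john}. Let $P\in\T$, and let $U_1,\dots,U_J$ be the components of $\{P>0\}$. This set is a projection of the variety $\{t^2P(\xi)=1\}$, so $J$ is bounded in terms of $m$ and $s$ by \cite{Mi}.

For $a>0$ consider the disjoint compact sets $K_j=U_j\cap\{P\ge2a\}\cap\overline{B_\G(2)}$. Let $D^a(\xi)$ be the radius of the smallest closed ball centered at $\xi$ that meets two of them. This function has a positive lower bound. As $a\downarrow0$, it decreases to $D_P$ on $B_\G(1)\cap\{D_P<1\}$.

We apply Lemma~\ref{lem:sep} with $R=3$ and $M=4(C_0+C_1+3)$. For large $k$, no component of $\Om\cap B(x_k,Mr_k)$ meets two of the sets $\Psi_k(K_j)$. Let $\psi$ be a cutoff function equal to $1$ on $B(x_k,Mr_k/4)$ and to $0$ outside $B(x_k,Mr_k/2)$, with $|X\psi|\le C/r_k$. Define $u=j\psi$ on the components meeting $\Psi_k(K_j)$, and $u=0$ on the rest of $\Om$. Its extension $v$ satisfies
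\[
\|Xv\|_p^p\le Cr_k^{-p}|B(x_k,r_k)| ,
\]
with $C$ independent of $P$, $a$ and $k$.

Let $\xi\in B_\G(1)$ and $t=D^a(\xi)<1$. By \eqref{lip}, if $k$ is large (independently of $\xi$), there are $y\in\Psi_k(K_i)$ and $z\in\Psi_k(K_j)$, with $i\ne j$, within distance $2tr_k$ of $\Psi_k(\xi)$. The balls $B(y^{tr_k},tr_k)$ and $B(z^{tr_k},tr_k)$ are connected to $y$ and to $z$, respectively, inside $\Om\cap B(\Psi_k(\xi),(C_1+3)tr_k)$. So $v=i$ on the first ball and $v=j$ on the second. By \eqref{poinc},
\[
\mathcal M|Xv|(\Psi_k(\xi))\ge\frac{c}{r_kD^a(\xi)} .
\]
Now \eqref{meas} and the maximal theorem give $\int_{B_\G(1)\cap\{D^a<1\}}(D^a)^{-p}\le C$. Letting $a\downarrow0$, we obtain \eqref{aik}.

Finally, \eqref{aik} passes to smaller exponents by H\"older's inequality, and to some larger exponent by Step 1. So the admissible exponents form an interval $\left]1,p_0\right[$. The assertions on $p_0$ follow from Theorem~\ref{thm:unif}.
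\end{proof}

\section{Explicit conditions and examples}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:three}]
Let $\mathcal A$ be the compact set of limits of $H(x_k)/|H(x_k)|$, taken along sequences $x_k\in\p\Om$ with $H(x_k)\ne0$ and $E(x_k)/|H(x_k)|\to0$. Each $\Phi$ is continuous, nonnegative and positively homogeneous of degree one. So the inequality in the statement holds if and only if $\Phi>0$ on $\mathcal A$. Writing $\xi=\xi_1+\xi_2+\xi_3$ with $\xi_j\in V_j$, we have
\[
T_x^1(\xi)=\langle XF(x),\xi_1\rangle,\qquad T_x^2(\xi)=\tfrac12\langle H(x)\xi_1,\xi_1\rangle+X_{\xi_2}F(x).
\]

\step{Step 1.} We claim that, up to positive factors, the elements of $\T$ that are quadratic forms in $\xi_1$ are exactly the forms $q_A=\langle A\xi_1,\xi_1\rangle$ with $A\in\mathcal A$.

Given a sequence defining $A$, let $\e_k=\max\{E/|H|,1/k\}$ and $r_k=\e_k|H|$, with all functions evaluated at $x_k$. Then $r_k|XF|$, $r_k^2E$ and $r_k^3$ are at most $\e_kr_k^2|H|$. So $T_{x_k,r_k}$ tends to a positive multiple of $q_A$.

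Conversely, let $T_{x_k,r_k}$ tend to a quadratic form in $\xi_1$. Then, at $x_k$,
\[
|XF|=o(r_k|H|),\qquad [X_i,X_j]F=o(|H|),\qquad r_k\|T^3_{x_k}\|=o(|H|).
\]
In particular $E\to0$, so $\|T^3_{x_k}\|\ge c$ by H\"ormander's condition. Hence $r_k=o(|H|)$ and $E=o(|H|)$, and the claim follows.

\step{Step 2.} Call $P$ \emph{simple} if, in some linear coordinates, it is the first coordinate plus a function of the others. Then $\{P>0\}$ and $\{P<0\}$ are nonempty and connected.

Let $P=\lim T_{x_k,r_k}\in\T$. If $P^3\ne0$, then $\La(x_k,r_k)\le Cr_k^3$, so $E(x_k)\to0$. By H\"ormander's condition, $P$ then has a nonzero linear term in $\xi_3$, and it is simple. If $P^3=0$ and $P$ depends on $\xi_2$, it is simple too. Otherwise $P=\langle b,\xi_1\rangle+\langle A\xi_1,\xi_1\rangle$, which is simple unless $b$ is in the range of $A$. By Lemma~\ref{lem:stable} and Step 1, every $P\in\T$ that is not simple is therefore a positive multiple of
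\begin{equation}\label{quad}
c+\langle A(\xi_1-v),\xi_1-v\rangle,\qquad A\in\mathcal A,\quad v\in V_1,\quad c\in\R .
\end{equation}

\step{Step 3.} If $A$ has no positive eigenvalue, then $\{q_A>0\}$ is empty. If it has exactly one, then $\{q_A>0\}$ has two components, and the positivity set of \eqref{quad} is nonempty. If it has at least two, then the positivity set of \eqref{quad} is nonempty and connected. Theorems~\ref{thm:john} and~\ref{thm:unif} now give the first three cases.

For the last case, let $k=\lfloor p\rfloor$. Suppose that $A\in\mathcal A$ has exactly one positive eigenvalue and fewer than $k$ negative ones. Then $\ker A$ has codimension at most $p$, and $D_{q_A}(\xi)$ is at most the distance from $\xi_1$ to $\ker A$. So \eqref{aik} fails.

Suppose instead that $\Phi>0$ on $\mathcal A$. On the compact set $\mathcal A\cap\{\lambda_2^+=0\}$, both $\lambda_1^+(A)$ and $\lambda_k^+(-A)$ are bounded below. Let $t\in\R$ and $t'\in\R^k$ be the coordinates of $\xi_1-v$ along the eigenvectors of the positive eigenvalue and of the $k$ lowest eigenvalues. If $c>0$, the positivity set of \eqref{quad} is connected. If $c\le0$, it has two components, contained in the cones $\{\pm t>c'|t'|\}$. Thus $D_P\ge c''|(t,t')|$, with $c''>0$ independent of $P$. Since $p<k+1$, \eqref{aik} holds.
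\end{proof}

\begin{example}\label{ex:martinet}
Let $X_1=\p_x$ and $X_2=\p_y+x^2\p_t$ in $\R^3$. Suppose that $F=t-xy$ near the origin, and that $\p\Om$ has no other characteristic point in the plane $x=0$. Then $E$ vanishes only at the origin, where $H$ has eigenvalues $\pm1$. So $\Om$ is John but not uniform, and $p_0=2$.
\end{example}

The next criterion is valid in any step.

\begin{proposition}\label{prop:dom}
Suppose that each point of $\p\Om$ has a neighborhood and a local defining function $F$ for which, at boundary points and for small $r$,
\begin{equation}\label{dom}
\sum_{j=1}^s\sum_{i_1,\dots,i_j}r^j|X_{i_1}\cdots X_{i_j}F|\le C\sum_{j=1}^s\sum_{i_1,\dots,i_j}r^j\big|[X_{i_1},[\dots,X_{i_j}]]F\big| .
\end{equation}
Then $\Om$ is NTA and both Ahlfors estimates hold.
\end{proposition}

\begin{proof}
By \eqref{dom}, every $P\in\T$ has a nonzero linear part. By compactness, $|dP(0)|\ge c$ on $\T$. Let $Y_i$ be a basis of left invariant vector fields of degrees $d_i$, with corresponding coordinates $\xi^i$. Let $t(\xi)=C(1+\sum_i|\xi^i|^{2s!/d_i})^{1/(2s!)}$, with $C$ so large that $B_\G(1)\subset B_\G(\xi,t(\xi))$ for all $\xi$. Then $\|P_{\xi,t(\xi)}\|\ge c$, and Lemma~\ref{lem:stable} gives $\sum_it^{d_i}|Y_iP|\ge c$ on $\G$.

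Hence there is a smooth vector field $V=\sum_ia_it^{d_i}Y_i$, with bounded coefficients $a_i$, such that $VP=1$. By homogeneity $|V\xi^i|\le Ct^{d_i}$, so $|Vt|\le Ct$ and $V$ is complete. Its flow identifies $\G$ with $\{P=0\}\times\R$, with $P$ as the second coordinate. Thus $\{P=0\}$ is connected, and $\{P>0\}$ and $\{P<0\}$ are nonempty and connected. We conclude by Theorems~\ref{thm:unif} and~\ref{thm:ahl}.
\end{proof}

\begin{example}
Condition \eqref{dom} holds near every boundary point at which some $X_iF$ or $[X_i,X_j]F$ is nonzero. So all smooth domains are NTA for any H\"ormander system of step two.

For the fields \eqref{siegel}, it remains to check \eqref{dom} near characteristic points on the $t$-axis. There, the admissible domains of \cite{MM20} have $F=\pm(t-\varphi(z))$ with $|D\varphi|\le C|z|^{2\ell+1}$. The horizontal derivatives of $F$ of order $j\le2\ell+2$ are then $O(|z|^{2\ell+2-j})$. So the left-hand side of \eqref{dom} is at most $C(r|XF|+r|YF|+r^2|z|^{2\ell}+r^{2\ell+2})$. Since $[X,Y]=-(2\ell+2)|z|^{2\ell}\p_t$ and $(\ad X)^{2\ell}[X,Y]$ is a nonzero constant multiple of $\p_t$, \eqref{dom} holds. This recovers the uniformity and Ahlfors theorems of \cite{MM20}.
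\end{example}

\begin{example}
Suppose that $\sum_jX_j^*X_jF=0$ near $\p\Om$. This is the case for smooth domains bounded by a regular level set of a fundamental solution, such as the $X$-balls of \cite{CGN}. Let $x\in\p\Om$ and $S=\sup_{B(x,Cr)}F$. The Harnack inequality \cite{CDG}, applied to $S-F$, gives $\omega(x,r)\le CS$. The same holds for $-F$. By \eqref{box}, \eqref{taylor} and \eqref{osc}, every $P\in\T$ changes sign. Hence, in any step, $\Om$ is a John domain and both Ahlfors estimates hold.
\end{example}

\begin{thebibliography}{99}
\footnotesize\setlength{\itemsep}{0pt}
\bibitem{BK} S.~Buckley, P.~Koskela, Sobolev-Poincar\'e implies John, \emph{Math. Res. Lett.} 2 (1995), 577--593.
\bibitem{Ca} A.~P.~Calder\'on, Inequalities for the maximal function relative to a metric, \emph{Studia Math.} 57 (1976), 297--306.
\bibitem{CDG} L.~Capogna, D.~Danielli, N.~Garofalo, An embedding theorem and the Harnack inequality for nonlinear subelliptic equations, \emph{Comm. Partial Differential Equations} 18 (1993), 1765--1794.
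\bibitem{CG98} L.~Capogna, N.~Garofalo, Boundary behavior of nonnegative solutions of subelliptic equations in NTA domains for Carnot-Carath\'eodory metrics, \emph{J. Fourier Anal. Appl.} 4 (1998), 403--432.
\bibitem{CG06} L.~Capogna, N.~Garofalo, Ahlfors type estimates for perimeter measures in Carnot-Carath\'eodory spaces, \emph{J. Geom. Anal.} 16 (2006), 455--497.
\bibitem{CGN} L.~Capogna, N.~Garofalo, D.-M.~Nhieu, Mutual absolute continuity of harmonic and surface measures for H\"ormander type operators, \emph{Proc. Sympos. Pure Math.} 79 (2008); arXiv:0803.0784.
\bibitem{DGN} D.~Danielli, N.~Garofalo, D.-M.~Nhieu, Non-doubling Ahlfors measures, perimeter measures, and the characterization of the trace spaces of Sobolev functions in Carnot-Carath\'eodory spaces, \emph{Mem. Amer. Math. Soc.} 182 (2006), no.~857.
\bibitem{FHK} B.~Franchi, P.~Haj\l asz, P.~Koskela, Definitions of Sobolev classes on metric spaces, \emph{Ann. Inst. Fourier} 49 (1999), 1903--1924.
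\bibitem{FLW} B.~Franchi, G.~Lu, R.~L.~Wheeden, A relationship between Poincar\'e-type inequalities and representation formulas in spaces of homogeneous type, \emph{Int. Math. Res. Not.} (1996), 1--14.
\bibitem{GN96} N.~Garofalo, D.-M.~Nhieu, Isoperimetric and Sobolev inequalities for Carnot-Carath\'eodory spaces and the existence of minimal surfaces, \emph{Comm. Pure Appl. Math.} 49 (1996), 1081--1144.
\bibitem{GN98} N.~Garofalo, D.-M.~Nhieu, Lipschitz continuity, global smooth approximations and extension theorems for Sobolev functions in Carnot-Carath\'eodory spaces, \emph{J. Anal. Math.} 74 (1998), 67--97.
\bibitem{HK} P.~Haj\l asz, P.~Koskela, Sobolev met Poincar\'e, \emph{Mem. Amer. Math. Soc.} 145 (2000), no.~688.
\bibitem{HKT} P.~Haj\l asz, P.~Koskela, H.~Tuominen, Measure density and extendability of Sobolev functions, \emph{Rev. Mat. Iberoam.} 24 (2008), 645--669.
\bibitem{Je} D.~Jerison, The Poincar\'e inequality for vector fields satisfying H\"ormander's condition, \emph{Duke Math. J.} 53 (1986), 503--523.
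\bibitem{KZ} P.~Koskela, X.~Zhong, Hardy's inequality and the boundary size, \emph{Proc. Amer. Math. Soc.} 131 (2003), 1151--1158.
\bibitem{Mi} J.~Milnor, On the Betti numbers of real varieties, \emph{Proc. Amer. Math. Soc.} 15 (1964), 275--280.
\bibitem{MM02} R.~Monti, D.~Morbidelli, Trace theorems for vector fields, \emph{Math. Z.} 239 (2002), 747--776.
\bibitem{MM05} R.~Monti, D.~Morbidelli, Regular domains in homogeneous groups, \emph{Trans. Amer. Math. Soc.} 357 (2005), 2975--3011.
\bibitem{MM05b} R.~Monti, D.~Morbidelli, Non-tangentially accessible domains for vector fields, \emph{Indiana Univ. Math. J.} 54 (2005), 473--498.
\bibitem{MM20} R.~Monti, D.~Morbidelli, John and uniform domains in generalized Siegel boundaries, \emph{Potential Anal.} 53 (2020); arXiv:1805.06791.
\bibitem{NSW} A.~Nagel, E.~M.~Stein, S.~Wainger, Balls and metrics defined by vector fields I: Basic properties, \emph{Acta Math.} 155 (1985), 103--147.
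\bibitem{RS} L.~P.~Rothschild, E.~M.~Stein, Hypoelliptic differential operators and nilpotent groups, \emph{Acta Math.} 137 (1976), 247--320.
\bibitem{Sh} P.~Shvartsman, On extensions of Sobolev functions defined on regular subsets of metric measure spaces, \emph{J. Approx. Theory} 144 (2007), 139--161; arXiv:math/0601679.
\bibitem{St} B.~Street, Carnot-Carath\'eodory balls on manifolds with boundary, arXiv:2507.03501.
\bibitem{Va} J.~V\"ais\"al\"a, Uniform domains, \emph{T\^ohoku Math. J.} 40 (1988), 101--118.
\end{thebibliography}

\end{document}
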